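\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{Def}{Definition}[section]
\newtheorem{Exm}{Example}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\bp}{\mathbf{p}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\sw}{\mathrm{sw}}

\title{Short Proofs for Revenue Maximization\\ with Sharp Multi-Unit Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a market with sharp multi-unit demands, buyer $i$ takes exactly $d_i$ items or none, and values item $j$ at $v_iq_j$. Chen, Deng, Goldberg and Zhang proved that a revenue maximizing competitive equilibrium can be found in polynomial time whenever an equilibrium exists. They also proved that revenue maximizing envy-free pricing is polynomial for demands bounded by a constant, and NP-hard in general, already for three buyers.

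We give short, self-contained proofs of these results. Both of our algorithms search only for an allocation and leave the prices to one linear program. The bounded-demand algorithm is justified by an exchange argument, and the hardness result by three inequalities.

\medskip\noindent
\textbf{Keywords:} Envy-free Pricing, Competitive Equilibrium, Sharp Demand, Position Auction
\end{abstract}

\section{Introduction}

An advertisement that needs three slots cannot run in two. A seller of advertising slots therefore faces buyers with {\em sharp} demands: buyer $i$ wants exactly $d_i$ of the $m$ items on sale, or nothing. As in position auctions~\cite{EOS07,Va07}, each item $j$ has a quality $q_j$, and buyer $i$ gains $v_i$ per unit of quality. The seller posts item prices and chooses an allocation, with the aim of collecting as much revenue as possible.

The outcome is {\em envy-free} if each buyer receives a best option at the posted prices. It is a {\em competitive equilibrium} if, in addition, unsold items cost nothing. Chen, Deng, Goldberg and Zhang~\cite{CDGZ} introduced the revenue problem for this model and proved one main theorem for each of the two concepts.

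\medskip\noindent
\textbf{Theorem 1} (\cite{CDGZ})\textbf{.} {\em Some markets have no competitive equilibrium, and some have equilibria but no coordinatewise maximum equilibrium price vector. In polynomial time one can decide whether an equilibrium exists and, if so, find one of maximum revenue.}

\medskip\noindent
\textbf{Theorem 2} (\cite{CDGZ})\textbf{.} {\em When all demands are bounded by a constant, an envy-free solution of maximum revenue can be found in polynomial time. With unrestricted demands the problem is NP-hard, even for three buyers.}

\medskip
We reprove both theorems in full, with ties allowed among values and among qualities. The outside facts we use are the rearrangement inequality, the polynomial solvability of linear programming~\cite{Kh79}, and the NP-completeness of {\sc Partition}~\cite{Ka72}. Table~\ref{table} compares the two sets of proofs.

\begin{table}[h]
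\small\centering
\begin{tabular}{|p{1.45in}|p{2.5in}|p{1.85in}|}\hline
 & Chen et al.~\cite{CDGZ} & This paper\\ \hline
Equilibrium allocation & greedy choice with a subset-sum step and an analysis of ties & any welfare maximizer\\ \hline
Equilibrium prices & LP of exponential size & LP of polynomial size\\ \hline
Envy-free winner sets & recursive construction, a counting lemma and an analysis of ties & one count for each demand size\\ \hline
Envy-free prices & a selection of critical losers and a dedicated procedure with several LPs & the same LP as above, and an exchange lemma\\ \hline
Hardness & exact cover, analyzed through the pricing procedure & {\sc Partition}, analyzed by three inequalities\\ \hline
\end{tabular}
\caption{The ingredients of the original proofs and of ours.}\label{table}
\end{table}

\paragraph{Our Techniques.}
The best prices for a given allocation solve a linear program. It is therefore enough to list polynomially many allocations, one of which is optimal. For competitive equilibrium, the list consists of a single allocation of maximum welfare.

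For envy-free pricing with demands at most $\Delta$, we guess how many winners have each demand, and we guess the $2\Delta$ sold items of lowest quality. The other sold items are chosen by a longest path computation. To prove that this works, we start from an optimal solution, substitute the items on the path, and check that no envy arises and no revenue is lost. The prices of the $2\Delta$ guessed items are carried over untouched. This is the main saving: over-priced items can occur among them, which makes their optimal prices delicate, and we never have to describe those prices.

\subsection{Related Work}

The algorithmic study of envy-free pricing goes back to Guruswami et al.~\cite{GHKKKM}. The closest work to ours is of course~\cite{CDGZ}, which contains the only earlier proof of the bounded-demand result that we know. We take three ideas from it: singling out the last $2\Delta$ sold items, choosing the remaining ones by dynamic programming, and using demands $k,2k,k$ in the reduction. Our two examples are adapted from it, and Lemma~\ref{lem-top} extends its observation that only the lowest winner can hold an over-priced item. The price recurrence~(\ref{eq-chain}) is used there too. That recurrence and the revenue formula~(\ref{eq-F}) are the familiar identities for envy-free position auctions; see Devanur, Hartline and Yan~\cite{DHY}.

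Bil\`o, Flammini and Monaco~\cite{BFM} show that the envy-free problem with unrestricted demands is hard to approximate within $O(m^{1-\epsilon})$. Their reduction has five buyers and starts from a padded version of {\sc Partition}; we borrow the padding. They also note that a buyer must win whenever someone with a lower value and at least the same demand wins. A special case of this observation underlies our list of winner sets.

Our proof of Theorem~1 assembles standard tools. Lemma~\ref{lem-realloc} is the usual argument for the welfare theorems (see Gul and Stacchetti~\cite{GS99}), stated so that it also covers envy-free solutions. Deng et al.~\cite{DGSTZ} take the same route from welfare to equilibrium in a variant where bundles must be consecutive. The linear description of the sum of the $d$ largest entries of a vector appears in Ogryczak and Tamir~\cite{OT03}.

\section{Preliminaries}

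\subsection{Settings and Definitions}

The items $M=\{1,\ldots,m\}$ have qualities $q_1\ge\cdots\ge q_m>0$. The buyers $1,\ldots,n$ have values $v_1\ge\cdots\ge v_n>0$ and positive integer demands $d_i$. Values and qualities are rational. A buyer with $d_i>m$ can neither win nor envy, so we assume $d_i\le m$.

An {\em allocation} $\bX=(X_1,\ldots,X_n)$ consists of disjoint sets of items with $|X_i|\in\{0,d_i\}$. Buyer $i$ is a {\em winner} if $X_i\ne\emptyset$ and a {\em loser} otherwise. A price vector is a vector $\bp=(p_1,\ldots,p_m)\ge0$. We write $q(T)$, $p(T)$ and $d(S)$ for sums over a set. The {\em utility} of buyer $i$ for a set $T$ is $u_i(T)=v_iq(T)-p(T)$. Welfare and revenue are
\[
\sw(\bX)=\sum_i v_iq(X_i),\qquad \rev(\bp,\bX)=\sum_i p(X_i).
\]

\begin{Def}
A pair $(\bp,\bX)$ is {\em envy-free} if every buyer $i$ has $u_i(X_i)\ge0$ and $u_i(X_i)\ge u_i(T)$ for all $T\subseteq M$ with $|T|=d_i$. It is a {\em competitive equilibrium} if moreover $p_j=0$ for every unsold item $j$.
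\end{Def}

Let $S$ be a set of buyers and $T$ a set of $d(S)$ items. In the {\em sorted allocation} $\bX(S,T)$, the buyers of $S$ come in order of index, and each buyer $i$ takes the $d_i$ remaining items of $T$ with the smallest indices. By the rearrangement inequality, $\bX(S,T)$ has maximum welfare among the allocations with winner set $S$ and sold set $T$.

\subsection{Examples}

The two negative statements of Theorem~1 need only two items, both of quality $1$.

\begin{Exm}[No equilibrium]\label{ex-none}
Let $(v_1,d_1)=(3,1)$ and $(v_2,d_2)=(2,2)$. If buyer $2$ wins, some item costs at most $2$, and buyer $1$ envies it. If buyer $2$ loses, some item is unsold and hence free. Buyer $1$ must then win and pay nothing. Both items are thus free, and buyer $2$ envies the pair.
\end{Exm}

\begin{Exm}[No maximum equilibrium]\label{ex-nomax}
Take a single buyer with $(v_1,d_1)=(1,2)$. Both $(2,0)$ and $(0,2)$ are equilibrium price vectors. Every equilibrium has $p_1+p_2\le2$, so none dominates both.
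\end{Exm}

\subsection{Properties}

The first lemma lets us change the allocation while the prices stay fixed.

\begin{Lem}\label{lem-realloc}
Let $(\bp,\bX)$ be envy-free, and let $\bY$ be an allocation with $\sw(\bY)\ge\sw(\bX)$ and $\rev(\bp,\bY)\le\rev(\bp,\bX)$. Then $(\bp,\bY)$ is envy-free and has the same revenue as $(\bp,\bX)$.
\end{Lem}

\begin{proof}
Envy-freeness gives $u_i(Y_i)\le u_i(X_i)$ for every $i$, whereas
\[
\sum_i u_i(Y_i)=\sw(\bY)-\rev(\bp,\bY)\ \ge\ \sw(\bX)-\rev(\bp,\bX)=\sum_i u_i(X_i).
\]
So all these inequalities, including the two assumed ones, are equalities. In particular, each $Y_i$ is a best option for $i$.
\end{proof}

The second lemma finds the best prices for a fixed allocation.

\begin{Lem}\label{lem-LP}
Given $\bX$, one can in polynomial time find prices $\bp$ of maximum revenue such that $(\bp,\bX)$ is envy-free, or report that no such prices exist. The same holds for competitive equilibrium.
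\end{Lem}

\begin{proof}
Consider the following program $\mathrm{LP}(\bX)$ in the variables $p_j$, $\lambda_i$ and $y_{ij}$. Note that $u_i(X_i)$ is an affine function of $\bp$.
\[
\begin{array}{rll}
\max & \rev(\bp,\bX)\\[2pt]
\text{s.t.} & u_i(X_i)\ge0,\quad u_i(X_i)\ge d_i\lambda_i+\sum_{j\in M}y_{ij} & \forall\, i\\[2pt]
& y_{ij}\ge v_iq_j-p_j-\lambda_i,\quad y_{ij}\ge0,\quad p_j\ge0 & \forall\, i,j.
\end{array}
\]
A feasible point gives envy-free prices, because $u_i(T)\le d_i\lambda_i+\sum_j y_{ij}$ whenever $|T|=d_i$. Conversely, given envy-free prices, let $\lambda_i$ be the $d_i$-th largest of the numbers $v_iq_j-p_j$, and let $y_{ij}=\max\{0,v_iq_j-p_j-\lambda_i\}$. Then $d_i\lambda_i+\sum_jy_{ij}$ is the sum of the $d_i$ largest of these numbers, so the point is feasible.

The objective is at most $\sw(\bX)$, so a feasible program attains its maximum. For competitive equilibrium, add the constraint $p_j=0$ for each unsold item $j$.
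\end{proof}

\section{Computation of Competitive Equilibrium}

Together with Examples~\ref{ex-none} and~\ref{ex-nomax}, the following result gives Theorem~1.

\begin{Thm}
A polynomial time algorithm decides whether a competitive equilibrium exists and, if so, returns one of maximum revenue.
\end{Thm}

\begin{proof}
Let $\bX^*$ be an allocation of maximum welfare, and let $(\bp,\bX)$ be any equilibrium. Then $\rev(\bp,\bX)=p(M)\ge\rev(\bp,\bX^*)$. By Lemma~\ref{lem-realloc}, $(\bp,\bX^*)$ is envy-free with revenue $p(M)$. The items unsold in $\bX^*$ therefore have price $0$, and $(\bp,\bX^*)$ is an equilibrium with the same revenue as $(\bp,\bX)$. So it suffices to find $\bX^*$ and apply Lemma~\ref{lem-LP} to it.

For a fixed winner set $S$, welfare is maximized by $\bX(S,\{1,\ldots,d(S)\})$. Let $V(i,r)$ be the largest welfare of such an allocation with $S\subseteq\{1,\ldots,i\}$ and $d(S)=r$. Then
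\[
V(i,r)=\max\big\{V(i-1,r),\ V(i-1,r-d_i)+v_i(q_{r-d_i+1}+\cdots+q_r)\big\},
\]
where $V(0,0)=0$, $V(0,r)=-\infty$ for $r>0$, and the second option is omitted if $r<d_i$. Tracing back from $\max_{0\le r\le m}V(n,r)$ yields $\bX^*$.
\end{proof}

\section{Computation of Envy-Free Pricing}

We now prove Theorem~2, in the following form.

\begin{Thm}\label{thm-EF}
(a) If all demands are at most $\Delta$, an envy-free solution of maximum revenue can be found by solving at most $(n+1)^\Delta m^{2\Delta}$ longest path problems and as many linear programs, all of polynomial size.

(b) With unrestricted demands, maximizing envy-free revenue is NP-hard for three buyers.
\end{Thm}

Raising the price of an unsold item never creates envy. In the proofs below we therefore price all unsold items above $v_1q(M)$. Any bundle containing one of them has negative utility, so only bundles of sold items need to be compared. Exchanging one item at a time gives the following test.
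\begin{itemize}
\item[$(*)$] A winner is envy-free if and only if his utility is non-negative and he likes each of his items at least as much as each item sold to someone else.
\end{itemize}
An envy-free solution of maximum revenue is called {\em optimal}. One exists by Lemma~\ref{lem-LP}, since there are finitely many allocations and selling nothing can be made envy-free.

\subsection{Algorithm for Constant Demands}

In this subsection $d_i\le\Delta$ for all $i$.

\subsubsection{Candidate Winner Sets}

Call a set $S$ of buyers a {\em candidate} if $d(S)\le m$ and, for each $d$, the members of $S$ with demand $d$ are the first few buyers with that demand, in order of index. A candidate is determined by $\Delta$ counts, so there are at most $(n+1)^\Delta$ of them.

\begin{Lem}\label{lem-cand}
Some optimal solution has a sorted allocation $\bX(S,T)$ in which $S$ is a candidate.
\end{Lem}

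\begin{proof}
Take an optimal solution with sold set $T$. For each $d$, if $r$ winners have demand $d$, pass their bundles, in order, to the first $r$ buyers with demand $d$. The new winner set $S$ is a candidate. No bundle has moved to a buyer of lower value, so welfare has not decreased. Nor does it decrease when we replace the allocation by $\bX(S,T)$. The sold set, and hence the revenue, is unchanged, so Lemma~\ref{lem-realloc} applies.
\end{proof}

\subsubsection{Choosing the Sold Items}

Fix an optimal solution $(\bp,\bX(S,T))$ as in Lemma~\ref{lem-cand}, and write $T=\{j_1<\cdots<j_\ell\}$. We say that $j_s$ is in {\em position} $s$. Let $w_s$ be the value of the buyer who owns position $s$. The owner of each position depends only on $S$, and $w_1\ge\cdots\ge w_\ell$. The owner of position $\ell$ is the {\em last winner}; his whole bundle lies in the last $\Delta$ positions.

A buyer of value $x$ gets utility
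\[
f_s(x)=xq_{j_s}-p_{j_s}
\]
from position $s$. Each $f_s$ is strictly increasing. Since the qualities are sorted, we also have the {\em single crossing} property: if $s\le t$, then $f_s(x)-f_t(x)$ is non-decreasing in $x$.

\begin{Lem}\label{lem-top}
If position $s$ does not belong to the last winner, then $f_s(w_s)\ge0$ and $f_s(w_s)\ge f_t(w_s)$ for every position $t$.
\end{Lem}

\begin{proof}
Let $i$ own position $s$, and let $\mu$ be the least utility that $i$ gets from one of his own items. By $(*)$, $\mu\ge f_t(v_i)$ for every position $t$ that $i$ does not own. The last winner owns a position $t$ with $f_t(w_\ell)\ge0$, so $\mu\ge f_t(v_i)\ge0$.

Raise the prices of the items of $i$ until each gives him utility exactly $\mu$. He remains envy-free by $(*)$. Every other buyer keeps his utility and gains no better alternative. By optimality no price has actually risen, so each item of $i$ already gave him utility $\mu$.
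\end{proof}

Suppose now that $\ell>2\Delta$, and put $h=\ell-2\Delta$. Call positions $1,\ldots,h$ the {\em head} and the other $2\Delta$ positions the {\em tail}. Let $J=\{j_{h+1},\ldots,j_\ell\}$. Note that the last winner owns none of the positions $1,\ldots,h+1$. For items $z_1<\cdots<z_{h+1}$, define
\begin{equation}\label{eq-F}
F_S(z_1,\ldots,z_{h+1})=\sum_{s=1}^h s\,w_s\,(q_{z_s}-q_{z_{s+1}}).
\end{equation}

\begin{Lem}[Exchange]\label{lem-exchange}
Let $z_1<\cdots<z_{h+1}$ maximize $F_S$ subject to $z_{h+1}=\min J$. Then $\bX(S,\{z_1,\ldots,z_h\}\cup J)$ is also the allocation of an optimal solution.
\end{Lem}

\begin{proof}
Define prices $\bp'$ as follows. The items of $J$ keep their prices, and
\begin{equation}\label{eq-chain}
p'_{z_s}=p'_{z_{s+1}}+w_s(q_{z_s}-q_{z_{s+1}})\qquad(s=h,\ldots,1).
\end{equation}
These prices are non-negative. Unsold items are priced above $v_1q(M)$, as usual.

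\smallskip\noindent{\em Revenue.}
Unrolling~(\ref{eq-chain}) and summing over $s$ shows that the new head earns $hp_{j_{h+1}}+F_S(z_1,\ldots,z_{h+1})$. For the old head, Lemma~\ref{lem-top} with $t=s+1$ gives $p_{j_s}\le p_{j_{s+1}}+w_s(q_{j_s}-q_{j_{s+1}})$. By the same summation, the old head earns at most $hp_{j_{h+1}}+F_S(j_1,\ldots,j_{h+1})$. So no revenue is lost, and it remains to check envy-freeness.

\smallskip\noindent{\em Two comparisons.}
Let $g_s(x)$ be the utility of position $s$ to a buyer of value $x$ in the new solution. Then $g_t=f_t$ on the tail, and~(\ref{eq-chain}) says that
\begin{equation}\label{eq-step}
g_s(x)-g_{s+1}(x)=(x-w_s)(q_{z_s}-q_{z_{s+1}})\qquad(s\le h).
\end{equation}
We claim:
\begin{itemize}
\item[(A)] If $s\le h$, then $g_s(w_s)\ge0$ and $g_s(w_s)\ge g_t(w_s)$ for every position $t$.
\item[(B)] If $s\le h<t$ and $x\le w_t$, then $g_s(x)\le g_t(x)$.
\end{itemize}
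For (A), equation~(\ref{eq-step}) shows that the sequence $g_1(w_s),\ldots,g_{h+1}(w_s)$ is non-decreasing up to its $s$-th term and non-increasing afterwards. So it suffices to show that $f_{h+1}(x)\ge\max\{0,f_t(x)\}$ for $x=w_s$ and all $t>h$. This holds at $x=w_{h+1}$ by Lemma~\ref{lem-top}. It persists for larger $x$, because $f_{h+1}$ is increasing and by single crossing.

For (B), we have $x\le w_h$, so~(\ref{eq-step}) gives $g_s(x)\le g_{h+1}(x)=f_{h+1}(x)$. Moreover $f_{h+1}(w_t)\le f_t(w_t)$: this follows from $(*)$ if $t$ belongs to the last winner, and from Lemma~\ref{lem-top} otherwise. Single crossing gives $f_{h+1}(x)\le f_t(x)=g_t(x)$.

\smallskip\noindent{\em Winners.}
We verify $(*)$. By (A), the owner of a head position likes it at least as much as any other position. By (B) with $x=w_t$, the owner of a tail position $t$ likes it at least as much as any head position. Comparisons within the tail have not changed. The last winner keeps his utility. Every other winner gets non-negative utility from each of his positions, by (A) in the head and by Lemma~\ref{lem-top} in the tail.

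\smallskip\noindent{\em Losers.}
Consider a loser with value $x$ and demand $d\le\Delta$. The last $\Delta$ positions consist of the bundle of the last winner and of positions covered by Lemma~\ref{lem-top}. Hence $\sum_{t>h+\Delta}f_t(w_t)\ge0$. If $x>w_{h+\Delta}$, then $\sum_{t>h+\Delta}f_t(x)>0$. The $d$ largest of these $\Delta$ terms would then have a positive sum, and the loser would be envious in the old solution.

So $x\le w_{h+\Delta}$. By (B), the loser likes each of the $\Delta\ge d$ positions $h+1,\ldots,h+\Delta$ at least as much as every head position. Among the bundles of $d$ sold items, he therefore has a best one inside the tail. The tail has not changed, so this bundle gives him utility at most $0$.
\end{proof}

\subsubsection{Algorithm}

\begin{center}
\fbox{\parbox{6in}{
{\sc Envy-Free}

\smallskip
For each candidate $S$ and each set $J$ of $\min\{d(S),2\Delta\}$ items:
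\begin{enumerate}
\item If $d(S)\le2\Delta$, let $T=J$.
\item Otherwise let $h=d(S)-2\Delta$. Skip this pair if $\min J\le h$. Else find $z_1<\cdots<z_{h+1}=\min J$ maximizing $F_S$, and let $T=\{z_1,\ldots,z_h\}\cup J$.
\item Solve $\mathrm{LP}(\bX(S,T))$.
\end{enumerate}
Output the solution of largest revenue found in step 3.
}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm-EF}(a)]
By Lemma~\ref{lem-LP}, step~3 finds the best envy-free prices for its allocation whenever there are any. By Lemmas~\ref{lem-cand} and~\ref{lem-exchange}, one of the allocations tried belongs to an optimal solution. So the output is optimal.

There are at most $(n+1)^\Delta m^{2\Delta}$ pairs $(S,J)$. Step~2 is a longest path problem in a layered acyclic graph. With $\max\emptyset=-\infty$, put
\[
G(1,j)=0,\qquad G(s+1,j)=\max_{j'<j}\big\{G(s,j')+s\,w_s(q_{j'}-q_j)\big\}.
\]
The maximum of $F_S$ is $G(h+1,\min J)$, and a maximizer is found by tracing back. This takes $O(m^3)$ arithmetic operations.
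\end{proof}

\subsection{Proof of Hardness}

\begin{proof}[Proof of Theorem~\ref{thm-EF}(b)]
An instance of {\sc Partition} consists of positive integers $a_1,\ldots,a_k$ with sum $2\sigma$, and asks whether some of them sum to $\sigma$. Put $\beta=(k+1)\sigma$. The market has three buyers,
\[
(v_1,d_1)=(6,k),\qquad(v_2,d_2)=(5,2k),\qquad(v_3,d_3)=(4,k),
\]
and $3k-1$ items. There are $k$ {\em large} items, each of quality $3\beta/k$. There are $2k-1$ {\em small} items: $k$ of qualities $\sigma+a_1,\ldots,\sigma+a_k$, and $k-1$ fillers of quality $\sigma$. Every small item has quality at most $3\sigma<3\beta/k$.

Any non-empty selection from the $a$'s can be completed by fillers to $k$ small items. Hence the instance has a solution if and only if some $k$ small items have total quality $\beta$. We show that this happens if and only if some envy-free solution has revenue at least $20\beta$.

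Suppose that $k$ small items have total quality $\beta$. Sell them to buyer $3$, and sell the large items to buyer $1$. Price each sold item at $p_j=6q_j-2\beta/k$, which is positive since $2\beta/k\le4\sigma$. The sold items have total quality $4\beta$, so the revenue is $24\beta-4\beta=20\beta$. Buyer $1$ gets the same positive utility from every sold item. Buyer $3$ gets $2\beta/k-2q_j$ from item $j$, so he prefers his small items to the large ones, and his total utility is $0$. The only bundle of sold items that buyer $2$ could take is the whole sold set, with utility $5\cdot4\beta-20\beta=0$. So the solution is envy-free.

Conversely, let $(\bp,\bX)$ be envy-free with revenue $R\ge20\beta$. If buyer $2$ won, too few items would remain for buyer $1$. Split $X_2$ into two sets of $k$ items. One of them has non-negative utility for buyer $2$, and hence positive utility for the loser $1$, which is impossible. So buyer $2$ loses. Neither of the other two buyers can pay more than $6\cdot3\beta<R$, so both win.

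Let $A=q(X_1)\le3\beta$ and $B=q(X_3)$. Buyer $3$ has non-negative utility, buyer $1$ does not envy $X_3$, and buyer $2$ does not envy $X_1\cup X_3$. That is,
\[
p(X_3)\le4B,\qquad 6A-p(X_1)\ge6B-p(X_3),\qquad R\ge5(A+B).
\]
The first two inequalities give $R=p(X_1)+p(X_3)\le6A+2B$. The third then gives $3B\le A$. Therefore
\[
20\beta\le R\le6A+2B\le\tfrac{20}{3}A\le20\beta,
\]
which forces $A=3\beta$ and $B=\beta$. So $X_1$ is the set of large items, and $X_3$ consists of $k$ small items of total quality $\beta$.
\end{proof}

\section{Conclusions}

Both algorithmic results of~\cite{CDGZ} come down to choosing an allocation and pricing it with one linear program. Maximum welfare determines the allocation for competitive equilibrium. For envy-free pricing with bounded demands, it is determined by $\Delta$ counts, $2\Delta$ items and a longest path.

The simplicity has a cost in running time. We try up to $(n+1)^\Delta$ winner sets, while the number tried in~\cite{CDGZ} is bounded by a polynomial independent of $\Delta$. Both algorithms enumerate sets of $2\Delta$ items, so in both the exponent grows linearly with $\Delta$. We do not know whether a running time of the form $c(\Delta)$ times a fixed polynomial is possible.

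\begin{thebibliography}{99}

\bibitem{BFM} V.~Bil\`o, M.~Flammini and G.~Monaco. Approximating the revenue maximization problem with sharp demands. arXiv:1312.3892, 2013.

\bibitem{CDGZ} N.~Chen, X.~Deng, P.~W.~Goldberg and J.~Zhang. On revenue maximization with sharp multi-unit demands. arXiv:1210.0203, 2012.

\bibitem{DGSTZ} X.~Deng, P.~W.~Goldberg, Y.~Sun, B.~Tang and J.~Zhang. Pricing ad slots with consecutive multi-unit demand. arXiv:1308.1382, 2013.

\bibitem{DHY} N.~R.~Devanur, J.~D.~Hartline and Q.~Yan. Envy freedom and prior-free mechanism design. arXiv:1212.3741, 2012.

\bibitem{EOS07} B.~Edelman, M.~Ostrovsky and M.~Schwarz. Internet advertising and the generalized second-price auction: selling billions of dollars worth of keywords. {\em American Economic Review}, 97(1):242--259, 2007.

\bibitem{GS99} F.~Gul and E.~Stacchetti. Walrasian equilibrium with gross substitutes. {\em Journal of Economic Theory}, 87(1):95--124, 1999.

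\bibitem{GHKKKM} V.~Guruswami, J.~D.~Hartline, A.~R.~Karlin, D.~Kempe, C.~Kenyon and F.~McSherry. On profit-maximizing envy-free pricing. In {\em SODA}, pages 1164--1173, 2005.

\bibitem{Ka72} R.~M.~Karp. Reducibility among combinatorial problems. In {\em Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{Kh79} L.~G.~Khachiyan. A polynomial algorithm in linear programming. {\em Soviet Mathematics Doklady}, 20:191--194, 1979.

\bibitem{OT03} W.~Ogryczak and A.~Tamir. Minimizing the sum of the $k$ largest functions in linear time. {\em Information Processing Letters}, 85(3):117--122, 2003.

\bibitem{Va07} H.~R.~Varian. Position auctions. {\em International Journal of Industrial Organization}, 25(6):1163--1178, 2007.

\end{thebibliography}

\end{document}
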